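\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title{Planar multilinks and singular fibers of ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beke and Plamenevskaya showed that a normal surface singularity is sandwiched exactly when its contact link has a planar multilink open book with a binding component of multiplicity 1. We give a short direct proof. A symplectic cut turns the pages into spheres, these spheres degenerate to a singular fiber containing the exceptional divisor, and the dual graph of this fiber exhibits the singularity as sandwiched. The same argument classifies all singularities with planar multilinks and shows that they are rational. It uses only basic facts about closed holomorphic spheres, in place of nearly Lefschetz fibrations, lattice embeddings and Heegaard Floer homology.
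\end{abstract}

\maketitle

\section{Introduction}

The link of a normal surface singularity carries a canonical contact structure, and the open books that support this structure retain information about the singularity. By work of Ghiggini, Golla and Plamenevskaya \cite{GGP}, a classical planar open book exists precisely for the rational singularities with reduced fundamental cycle. More singularities appear if one allows {\em multilink} open books, in which several boundary circles of a page may run along the same binding component. The number of these circles is the multiplicity of the component. Plamenevskaya and Starkston \cite{PS} found planar multilink open books for all sandwiched singularities, and Beke and Plamenevskaya turned this into a characterization. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BP}}]\label{thm:main}
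A normal surface singularity is sandwiched if and only if its contact link $(Y,\xi_{can})$ is supported by a planar multilink open book in which some binding component has multiplicity $1$.
\end{theorem}

Their results for arbitrary multiplicities come out of the same argument. By a {\em fiber graph} we mean the dual graph of a fiber in a blown-up ruled surface (Definition~\ref{def:fiber}).

\begin{theorem}[{\cite[Theorems 1.2 and 6.4]{BP}}]\label{thm:general}
The contact link of a normal surface singularity is supported by a planar multilink open book if and only if the dual resolution graph is a subgraph of a fiber graph. Every such singularity is rational.
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{BP}, the only one we know of, starts from the theorem of Min, Roy and Wang \cite{MRW} that presents fillings of planar spinal open books as nearly Lefschetz fibrations. That theorem rests on the analysis of foliations by punctured holomorphic curves. The intersection form and the first Chern class of these fibrations yield a special embedding of the resolution lattice in a diagonal lattice, and combinatorial arguments adapted from \cite{SSW} then build a larger graph that blows down. Rationality is obtained there from the Heegaard Floer contact invariant, and again from the classification of graphs.

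We find the larger graph directly, as the dual graph of a curve. A symplectic cut near the binding closes the pages up to spheres of square zero, disjoint from the exceptional divisor $E$. We choose an almost complex structure for which both these spheres and $E$ are holomorphic. The spheres and their degenerations pass through every point, and a degeneration $D$ that meets $E$ must contain all of $E$, by positivity of intersections. The dual graph of $D$ is the required fiber graph. A binding component of multiplicity 1 provides a holomorphic disk that misses $E$ and meets $D$ once. After deleting the component of $D$ that it meets, we are left with a graph that blows down completely.

The tools are classical. Closing up the pages symplectically is due to Eliashberg \cite{El}, and Etnyre \cite{Et} combined this with McDuff's work \cite{McD} to restrict the fillings of planar contact manifolds. See also \cite{GS}, and \cite{LVW} for spinal open books. We use Lerman's cut \cite{Le} to write the construction in one coordinate chart. Singular fibers for non-generic almost complex structures are studied in \cite{LZ, Zh} and \cite[Section 4]{ABEHS}. The closest precedent for our picture is \cite[Proposition 6.7]{BP}, which places $E$ in a singular fiber under the extra assumption that the open book comes from a holomorphic function. Our contribution is the observation that the Eliashberg--Etnyre argument, run with the complex structure kept fixed near $E$, does this for every planar multilink and also detects the sandwiched condition. For the existence of the open books we use the same function as \cite{PS} and \cite[Lemma 6.5]{BP}, and verify its properties directly. No result of \cite{BP, MRW, PS} is used in the proofs.

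Section~\ref{sec:background} fixes the definitions and a normal form near the binding. Section~\ref{sec:graphs} contains the elementary facts on fiber graphs. The main argument, which leads from the open book to the graph, is in Section~\ref{sec:spheres}. In Section~\ref{sec:milnor} we construct the open books and complete the proofs of both theorems.

\section{Contact links and multilink open books}\label{sec:background}

Let $(X,o)\subset(\C^N,0)$ be a normal surface singularity, and let $\rho=|z|^2$. For small $\epsilon>0$, the link is $Y=X\cap\{\rho=\epsilon\}$. Its complex tangencies form the contact structure $\xi_{can}$, with contact form $\Im\partial\rho|_Y$. Up to contactomorphism, $\xi_{can}$ depends only on the oriented manifold $Y$ \cite[Theorem 1.2]{CNPP}.

Fix any good resolution, with exceptional divisor $E=\bigcup E_v$ and dual graph $\Gamma$. The graph is connected and negative definite, and each vertex is labeled by a genus and by the weight $E_v^2$. Subgraphs will always be full subgraphs with the same labels. {\em Blowing up} a vertex lowers its weight by 1 and attaches to it a new leaf. Blowing up an edge lowers the weights of both ends by 1 and inserts a new vertex between them. The new vertex has genus 0 and weight $-1$. {\em Blowing down} means reversing a blowup, or deleting an isolated vertex of genus 0 and weight $-1$.

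\begin{definition}[\cite{Sp}]
A graph is {\em sandwiched} if some graph containing it can be reduced to the empty graph by blowdowns. A singularity is sandwiched if it has a sandwiched resolution graph.
\end{definition}

\begin{definition}
Let $Y$ be a closed connected oriented 3-manifold. A {\em multilink open book} on $Y$ is a nonempty link $L=\bigcup L_i$ with a fibration $\theta:Y\setminus L\to\R/2\pi\Z$ of the following form near $L$. Each $L_i=\{r=0\}$ has a tubular neighborhood $S^1\times D^2$ with positively oriented coordinates $(t,re^{i\varphi})$ in which $\theta=m_i\varphi$. The integer $m_i\geq1$ is the {\em multiplicity} of $L_i$. The open book is {\em planar} if the fibers of $\theta$, called pages, have genus 0. A 1-form $\alpha$ on $Y$ is {\em adapted} if
\begin{equation}\label{eq:adapted}
d\theta\wedge d\alpha>0\ \text{ on } Y\setminus L,\qquad \alpha(\partial_t)>0\ \text{ on } L.
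\end{equation}
The open book {\em supports} the kernel of any adapted positive contact form.
\end{definition}

This is the definition of \cite{BP}, with each tube framed by the pages. Coorientations play no role, since the signs of $\alpha,\theta,t,\varphi$ can be reversed simultaneously. We may also assume that the pages are connected. Indeed, if they have $n$ components, then $\theta=n\theta'$ for a multilink open book $\theta'$ with connected pages and multiplicities $m_i/n$. In particular, $n=1$ when some $m_i=1$.

The next lemma is the standard argument of Thurston--Winkelnkemper \cite{TW} and Giroux \cite{Gi}; compare \cite{BEV}.

\begin{lemma}\label{lem:normal}
A contact structure supported by $(L,\theta)$ is isotopic to the kernel of an adapted contact form $\lambda$ with $\lambda=(1-r^2)\,dt+kr^2d\varphi$ near $L$, for some constant $k>0$.
\end{lemma}

\begin{proof}
On a page, take a 1-form equal to $(1-r^2)\,dt$ near the boundary. Its differential is positive near the boundary and has total integral $2\pi\sum m_i>0$, so after adding a compactly supported 1-form we get a primitive of an area form. Extend it to nearby pages, keeping the formula near $L$, and patch such forms by a partition of unity in $\theta$. The result is an adapted form $\beta$ equal to $(1-r^2)\,dt$ near $L$.

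Let $\alpha$ be the given adapted contact form. All forms $\gamma$ on the segment from $\alpha$ to $\beta$ are adapted, and satisfy $\gamma(\partial_t)>0$ in some fixed thin tubes around $L$. Let $h$ be a smooth function that equals $r^2/m_i$ near $L_i$, is a nondecreasing function of $r$ in these tubes, and equals 1 outside them. For $\gamma_k=\gamma+kh\,d\theta$ we have
\[
\gamma_k\wedge d\gamma_k=\gamma\wedge d\gamma+k\,(h\,d\theta\wedge d\gamma+\gamma\wedge dh\wedge d\theta).
\]
Both terms in parentheses are nonnegative. The first is positive off $L$ and the second is positive on $L$. Hence $\alpha_k$ is contact for all $k\geq0$, and all $\gamma_k$ are contact for large $k$. By Gray's theorem, we can take $\lambda=\beta_k$.
\end{proof}

\section{Fiber graphs and sandwiched graphs}\label{sec:graphs}

\begin{definition}\label{def:fiber}
A {\em fiber graph} is a graph $\Phi$ obtained by blowups from a single vertex of genus 0 and weight 0. This initial vertex is called the {\em root}.
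\end{definition}

Thus $\Phi$ is a tree of spheres. Performing the same blowups on the central fiber of the projection $\CP^1\times\C\to\C$ gives a smooth surface $S$ and a function $f:S\to\C$ such that $\Phi$ is the dual graph of $\div f$. The {\em multiplicity} of a vertex is its coefficient in $\div f$. Further blowups do not change it.

\begin{lemma}\label{lem:root}
A connected graph is sandwiched if and only if it is a subgraph of a fiber graph and avoids the root.
\end{lemma}

\begin{proof}
If we delete the root from a fiber graph, the remaining vertices can be blown down in the reverse order of their creation. Conversely, a connected graph that blows down to the empty graph is obtained by blowups from one $(-1)$-vertex. Take for this vertex the leaf created by blowing up a root.
\end{proof}

We will recognize fiber graphs by the following numerical form of the classical description of singular fibers in ruled surfaces; compare \cite{LZ}. For a second homology class $C$ in an almost complex 4-manifold, write $K\cdot C=-\langle c_1,C\rangle$ and $p(C)=1+\frac12(C^2+K\cdot C)\in\Z$.

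\begin{lemma}\label{lem:fiber}
Let $C_1,\dots,C_\ell$ be classes with $p(C_j)\geq0$ and $C_i\cdot C_j\geq0$ for $i\neq j$. Suppose that the graph $\Phi$ with vertices $C_j$ of weight $C_j^2$ and genus $p(C_j)$, and with $C_i\cdot C_j$ edges between $C_i$ and $C_j$, is connected. Suppose also that some $D=\sum n_jC_j$ with integers $n_j>0$ satisfies
\[
D\cdot C_j=0\ \text{ for all } j,\qquad K\cdot D=-2.
\]
Then $\Phi$ is a fiber graph, and any $C_j$ with $n_j=1$ can serve as its root. Moreover, $n_1=1$ if $\ell=1$, and all $C_j^2<0$ if $\ell>1$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. If $\ell=1$, then $C_1^2=0$ and $n_1(2p(C_1)-2)=-2$, so $n_1=1$ and $p(C_1)=0$.

Let $\ell>1$. Connectedness and $D\cdot C_j=0$ give $C_j^2<0$. Hence $K\cdot C_j=2p(C_j)-2-C_j^2\geq-1$, with equality only if $p(C_j)=0$ and $C_j^2=-1$. A prescribed root contributes at least $-1$ to the sum $\sum n_jK\cdot C_j=-2$. So equality holds for some vertex, say $C_\ell$, which is not the prescribed root.

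For $j<\ell$, set $a_j=C_j\cdot C_\ell$ and $C_j'=C_j+a_jC_\ell$. Since $D\cdot C_\ell=0$, we have $D=\sum_{j<\ell}n_jC_j'$. Also
\[
C_i'\cdot C_j'=C_i\cdot C_j+a_ia_j,\qquad p(C_j')=p(C_j)+\tfrac12a_j(a_j-1).
\]
The classes $C_j'$ therefore satisfy the hypotheses, and form a fiber graph $\Phi'$ with the prescribed root. From $p(C_j')=0$ we get $p(C_j)=0$ and $a_j\in\{0,1\}$. The vertices with $a_j=1$ are pairwise adjacent in the tree $\Phi'$, so they form a vertex or an edge. The graph $\Phi$ is the blowup of $\Phi'$ at this vertex or edge.
\end{proof}

To construct open books, we need a version of Spivakovsky's reduction to $(-1)$-leaves; see \cite{Sp} and \cite[Lemma 6.2]{BP}.

\begin{lemma}\label{lem:leaves}
Let $\Gamma$ be a nonempty connected subgraph of a fiber graph $\Phi$. Then attaching some $(-1)$-leaves to $\Gamma$ produces a fiber graph. If $\Gamma$ avoids the root of $\Phi$, we can arrange that one of these leaves has multiplicity $1$.
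\end{lemma}

\begin{proof}
We use induction on the number of blowups in $\Phi$. If there are none, then $\Gamma=\Phi$. Otherwise, let $e$ be the last vertex created. If $\Gamma=\{e\}$, attach one leaf: two adjacent $(-1)$-vertices form a fiber graph with both multiplicities 1.

If $\Gamma\neq\{e\}$, blow down $e$. The remaining vertices of $\Gamma$ span a connected subgraph $\Gamma'$, to which we attach leaves by induction. If $e$ has no neighbor in $\Gamma$, then $\Gamma'=\Gamma$ and we are done. Otherwise its neighbors in $\Gamma$ form a vertex or an edge of $\Gamma'$, which we now blow up. When $e\in\Gamma$, this restores $\Gamma$. When $e\notin\Gamma$, there is only one such neighbor, because $\Phi$ is a tree and $\Gamma$ is connected, so we obtain $\Gamma$ with one more leaf. The earlier leaves keep their weights and multiplicities.
\end{proof}

\begin{example}
Attaching a $(-1)$-leaf to one end of $D_4$ gives a fiber graph. Its only vertices of multiplicity 1 are the other two ends of $D_4$, so the root lies in $D_4$. Blowing up one of these two ends lowers its weight to $-3$ and creates a leaf of multiplicity 1. This leaf can serve as the root, so the modified four-vertex graph is sandwiched.
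\end{example}

\section{Symplectic cuts and holomorphic spheres}\label{sec:spheres}

In this section we prove the main implication.

\begin{prop}\label{prop:forward}
If $(Y,\xi_{can})$ is supported by a planar multilink open book, then $\Gamma$ is a subgraph of a fiber graph. If in addition some $m_i=1$, then $\Gamma$ is sandwiched.
\end{prop}

We begin by closing up the pages.

\begin{lemma}\label{lem:cut}
Given such an open book, there is a connected symplectic 4-manifold $(Z,\omega)$ without boundary, with a compatible almost complex structure $J$, such that:
\begin{enumerate}
\item $(Z,J)$ contains a neighborhood of $E$ in the resolution, with its complex structure;
\item there is a closed set $U\subset Z\setminus E$, with relatively compact complement, which fibers over a half-open annulus with embedded $J$-holomorphic spheres as fibers;
\item for each $i$, there is a properly embedded $J$-holomorphic open disk $\Delta_i\subset Z\setminus E$ whose intersection number with these spheres is $m_i$.
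\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the preimage of $X\cap\{\rho\leq\epsilon\}$ in the resolution. We recall why $W$ is a strong filling of $(Y,\xi_{can})$. The resolution map is projective, so $W$ has a K\"ahler form $\eta$. The Poincar\'e duals of the $E_v$ span $H^2(W;\R)$, since the intersection form is nondegenerate, and hence $\eta=d\gamma$ on $W\setminus E$. Take a cutoff function $\chi$ equal to 1 near $E$ and to 0 near $\partial W$. For small $\delta>0$, the form $\omega=d(\Im\partial\rho)+\delta\,d(\chi\gamma)$ extends over $E$, is K\"ahler near $E$, and makes $W$ a strong filling.

After an isotopy of the open book, $\xi_{can}=\ker\lambda$ with $\lambda$ as in Lemma~\ref{lem:normal}. Enlarging $W$ by a piece of the symplectization and rescaling $\omega$, we may assume that the contact form induced on $\partial W$ is $\lambda$. Let $N_i=\{r<r_0\}$, with $r_0<1$, be tubes in which $\lambda$ has its normal form. Choose $1<c<b$ with $b(1-r_0^2)<c$, and attach to $W$ the collar $[1,b)\times Y$ with the form $d(s\lambda)$, where $s\in[1,b)$.

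On $(1,b)\times N_i$, put $\mu=s(1-r^2)$. The set $\{\mu\geq c\}$ stays away from $s=1$ and from $r=r_0$. We define $Z$ by removing $\{\mu>c\}$ and collapsing each $t$-circle in $\{\mu=c\}$ to a point, for every $i$. The functions
\[
u=\sqrt{c-\mu}\;e^{-it},\qquad w=\sqrt{ks}\;re^{i\varphi}
\]
identify what remains of $(1,b)\times N_i$ with an open subset of $\C^2$, and we use them as a chart. In this chart,
\begin{equation}\label{eq:chart}
\omega=d\bigl(|u|^2d\arg u+|w|^2d\arg w\bigr),\qquad s=c-|u|^2+\frac{|w|^2}{k},\qquad \theta=m_i\arg w.
\end{equation}
So $\omega$ extends as a symplectic form over the collapsed locus $\Delta_i=\{u=0\}$, which is a properly embedded open disk.

On $\{s>c\}\subset Z$ we have $w\neq0$ in each chart, and $(s,\theta)$ is a proper submersion onto $(c,b)\times S^1$. A fiber is obtained from a page by removing a collar and collapsing each boundary circle, so it is a sphere. Away from the disks $\Delta_i$, the form $\omega$ restricts to the area form $s\,d\lambda$ on this sphere. By \eqref{eq:chart}, the sphere meets $\Delta_i$ in $m_i$ points, and its tangent plane at each of them is $\{dw=0\}$. Thus the fibers are symplectic, and are $\omega$-orthogonal to the disks.

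Fix $a\in(c,b)$ and let $U=\{s\geq a\}$. Over $U$, split $TZ$ into the tangent planes of the fibers and their $\omega$-orthogonal complements. Along $\Delta_i$, split it into the $u$- and $w$-planes. These splittings agree where both are defined. By a partition of unity, choose a metric that makes them orthogonal and equals the K\"ahler metric near $E$. The compatible structure $J$ obtained from this metric by polar decomposition preserves the splittings and is the given complex structure near $E$.
\end{proof}

By a {\em curve} we now mean the image of a simple $J$-holomorphic map from a closed connected Riemann surface; it is {\em rational} if this surface is a sphere. We use three standard facts, none of which requires $J$ to be generic.

\begin{itemize}
\item {\em Positivity of intersections and adjunction} \cite[Section 2.6 and Appendix E]{MS}. Distinct curves have nonnegative intersection number, which is zero only if they are disjoint. The same holds for a curve and a disk $\Delta_i$. For a curve $C$, the number $p(C)$ is at least the genus of its domain, with equality exactly when $C$ is embedded.
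\item {\em Gromov compactness} \cite[Chapter 5]{MS}. A sequence of $J$-holomorphic spheres in a fixed compact set and a fixed nonzero homology class has a subsequence whose images converge to a connected finite union of rational curves. With suitable positive multiplicities, this union represents the same class.
\item {\em Automatic transversality} (\cite{HLS}, see also \cite[Chapter 2]{We}). An embedded $J$-holomorphic sphere of square zero has a neighborhood foliated by embedded $J$-holomorphic spheres homologous to it.
\end{itemize}

Let $F\in H_2(Z)$ be the class of the spheres in $U$. Then $F^2=0$ and $K\cdot F=-2$. An {\em $F$-cycle} is a sum $D=\sum n_jC_j$ of distinct rational curves, with integers $n_j>0$, which has connected support and represents $F$. Positivity of intersections gives the following principle:
\begin{equation}\label{eq:trap}
\text{if a curve $C$ with $C\cdot F=0$ meets an $F$-cycle $D$, then $C$ is a component of $D$.}
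\end{equation}
The second half of the next lemma is McDuff's continuity argument \cite{McD}.

\begin{lemma}\label{lem:sweep}
Every $F$-cycle satisfies the hypotheses of Lemma~\ref{lem:fiber}, and every point of $Z$ lies on an $F$-cycle.
\end{lemma}

\begin{proof}
If an $F$-cycle $D$ meets $U$, then by \eqref{eq:trap} it contains one of the fibers of $U$. Since the two have the same area, $D$ equals that fiber. Thus every $F$-cycle is disjoint from some fiber of $U$, and so $D\cdot C_j=F\cdot C_j=0$. The other hypotheses follow from positivity of intersections and adjunction. By Lemma~\ref{lem:fiber}, an irreducible $F$-cycle is an embedded sphere of multiplicity 1, and all components of a reducible one have negative square.

Let $O$ be the union of the irreducible $F$-cycles, and let $B$ be the union of the reducible ones. The set $O$ is open by automatic transversality, and $U\subset O\setminus B$. If $x\in\overline O\setminus O$, then $x\notin U$, so the $F$-cycles through points near $x$ lie in the relatively compact set $Z\setminus U$. Gromov compactness gives an $F$-cycle through $x$, and hence $x\in B$. Therefore $O\setminus B$ is nonempty, open and closed in $Z\setminus B$.

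A homology class of negative square contains at most one curve. So $B$ is a countable union of smooth images of $S^2$, and by Sard's theorem a generic path between two points of $Z\setminus B$ misses $B$. Thus $Z\setminus B$ is connected, and $Z=O\cup B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forward}]
Take an $F$-cycle $D=\sum n_jC_j$ through a point of $E$. We have $E_v\cdot F=0$ for all $v$, since $E$ misses $U$. As $E$ is connected, \eqref{eq:trap} shows that every $E_v$ is a component of $D$. So $\Gamma$ is a subgraph of the dual graph of $D$, which is a fiber graph by Lemma~\ref{lem:fiber}.

Now suppose that $m_i=1$. Then
\[
1=F\cdot\Delta_i=\sum_j n_j\,(C_j\cdot\Delta_i),
\]
and all terms are nonnegative. Hence $\Delta_i$ meets a component $C_j$ with $n_j=1$. This component is not in $E$, because $\Delta_i$ misses $E$. By Lemma~\ref{lem:fiber} it can serve as the root, and by Lemma~\ref{lem:root} the graph $\Gamma$ is sandwiched.
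\end{proof}

\section{Planar Milnor fibrations}\label{sec:milnor}

It remains to produce an open book from a fiber graph. It will be the Milnor fibration of the projection $f:S\to\C$. Compatibility with $\xi_{can}$ is proved in \cite[Theorem 3.9]{CNPP} for functions with an isolated singularity. Our function is usually not reduced, so we include the argument, with an adjustment near the binding. We need Milnor's consequence of the curve selection lemma (\cite[Lemma 4.3]{Mi}, and \cite[Proposition 3.8]{CNPP} for singular $X$). For any holomorphic germ $f:(X,o)\to(\C,0)$, at all points of $X\setminus f^{-1}(0)$ sufficiently close to $o$,
\begin{equation}\label{eq:milnor}
df/f=\kappa\,\partial\rho\ \text{ with }\kappa\in\C^*\quad\Longrightarrow\quad\Re\kappa>0.
\end{equation}

\begin{prop}\label{prop:converse}
If $\Gamma$ is a subgraph of a fiber graph, then $(Y,\xi_{can})$ is supported by a planar multilink open book. If $\Gamma$ is sandwiched, there is such an open book with some $m_i=1$.
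\end{prop}

\begin{proof}
By Lemmas~\ref{lem:root} and~\ref{lem:leaves}, we can complete $\Gamma$ to a fiber graph by $(-1)$-leaves $A_i$ of multiplicities $m_i$, with some $m_i=1$ in the sandwiched case. Realize this graph by $f:S\to\C$. There is at least one leaf, since $\Gamma$ is negative definite and $(\div f)^2=0$. By Grauert's criterion \cite{Gr}, the negative definite configuration $E\subset S$ corresponding to $\Gamma$ contracts to a normal singularity. Its contact link is $(Y,\xi_{can})$ by the uniqueness theorem quoted in Section~\ref{sec:background}, so we may take it to be $(X,o)$. The function $f$ descends to $X$, and $df\neq0$ wherever $f\neq0$. On a small link $Y$, set
\[
L=Y\cap f^{-1}(0),\qquad\theta=\arg f,\qquad\alpha=\Im\partial\rho|_Y,\qquad \xi=\ker\alpha.
\]

\smallskip
{\em The binding.} Since $A_i\cdot\div f=0$ and $A_i^2=-1$, the curve $E_v$ that meets $A_i$ also has multiplicity $m_i$. Near their intersection point, $f=g^{m_i}$ with $g=xy$ in suitable holomorphic coordinates. For small $\epsilon$, the curve $A_i$ meets $Y$ transversely in a circle $L_i$ inside this chart, and $L=\bigcup L_i$. Along $L_i$, the complex lines $\ker dg=TA_i$ and $\xi$ are distinct. So $dg|_\xi$ is a complex linear isomorphism in a thin tube around $L_i$. We get positively oriented coordinates $(t,re^{i\varphi})$ on this tube, with $re^{i\varphi}=g$ and $\alpha(\partial_t)>0$. In these coordinates $\theta=m_i\varphi$.

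\smallskip
{\em An adapted form.} Let $\Sigma\subset Y\setminus L$ be the set where $df|_\xi=0$. It is compact and disjoint from the tubes. At a point of $\Sigma$ we have $df/f=\kappa\,\partial\rho$, so $d\theta=(\Re\kappa)\,\alpha$ on $TY$. By \eqref{eq:milnor}, $d\theta\wedge d\alpha>0$ near $\Sigma$.

Choose a function $\psi$, supported in the tubes and vanishing on $L$, such that $d\psi=-\iota_{\partial_t}d\alpha/\alpha(\partial_t)$ along $L$. This is possible because the prescribed covector vanishes on $\partial_t$. Then $\alpha_0=e^{-\psi}\alpha$ satisfies $\iota_{\partial_t}d\alpha_0=O(r)$. Since $d\theta(\partial_t)=0$ and $d\theta=O(1/r)$, the form $d\theta\wedge d\alpha_0$ is bounded on $Y\setminus L$.

Next, let $h$ be a smooth function that equals $r^2$ near $L$, is a function of $r$ with $h'(r)>0$ for $r>0$ in the tubes, and equals $|f|$ outside them. The 3-form $\Omega=\alpha_0\wedge dh\wedge d\theta$ extends smoothly and positively over $L$. Off $L$ it is a positive multiple of $\alpha\wedge d|f|\wedge d\theta$. As $df|_\xi$ is complex linear, $\Omega$ is nonnegative and vanishes only on $\Sigma$. Now
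\[
e^{kh}\,d\theta\wedge d(e^{-kh}\alpha_0)=d\theta\wedge d\alpha_0+k\,\Omega.
\]
The first term on the right is bounded, and positive near $\Sigma$, so for large $k$ the sum is positive on all of $Y\setminus L$. Thus $e^{-kh}\alpha_0$ satisfies \eqref{eq:adapted}. In particular $\theta$ is a submersion, and given its form near $L$, it is a fibration by Ehresmann's theorem. So $(L,\theta)$ is a multilink open book supporting $\xi_{can}$.

\smallskip
{\em The pages.} Following Milnor, choose a vector field $V$ on $\{\rho\leq\epsilon\}\setminus f^{-1}(0)$ with
\[
df(V)=f,\qquad d\rho(V)>0.
\]
Where $df$ and $\partial\rho$ are linearly independent, we can prescribe the values of both. Where they are dependent, the first condition gives $d\rho(V)=2\Re(1/\kappa)>0$ by \eqref{eq:milnor}. A partition of unity then provides $V$.

For small $\delta>0$, the set $P=\{y\in Y: f(y)\in[\delta,\infty)\}$ is the page $\theta^{-1}(0)$ with a collar removed. Flow each $y\in P$ along $-V$ for time $\log(f(y)/\delta)$. The trajectory stays in the compact set $\{\rho\leq\epsilon,\ |f|\geq\delta\}$ and ends on $f^{-1}(\delta)$. Since $\rho$ is strictly monotone along trajectories, this embeds $P$ in the fiber $f^{-1}(\delta)\cong\CP^1$ of $S$. Hence the pages are planar.
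\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Propositions~\ref{prop:forward} and~\ref{prop:converse} give both equivalences, for any choice of good resolution.

For rationality we use Artin's criterion \cite{Ar}: a singularity is rational if and only if $p(A)\leq0$ for every nonzero effective cycle $A$ supported on $E$. This condition depends only on $\Gamma$, so it suffices to check it for all nonzero effective cycles on a fiber graph. If the graph consists of the root $C$ alone, then $p(nC)=1-n\leq0$. After a blowup $\sigma$ with exceptional curve $e$, write $A=\sigma^*A'+ne$ with $A'=\sigma_*A\geq0$ and $n\in\Z$. Then
\[
p(A)=p(A')-\tfrac12n(n+1).
\]
If $A'\neq0$, this is at most 0 by induction. If $A'=0$, then $p(A')=1$ and $n\geq1$, so again $p(A)\leq0$.
\end{proof}

\end{document}
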